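# Anomalous chiral edge states and closed-form phase diagram of the strongly shaken honeycomb optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge states of a shaken honeycomb lattice are usually counted by a high-frequency expansion or numerically. We count them analytically for strong shaking at frequencies far below the bandwidth. We prove that the Floquet operator factorizes into Landau–Zener transitions on isolated bonds, with an error that is uniform in the size and shape of the sample. For every nondegenerate shaking ellipse, this gives the winding numbers of both quasienergy gaps in closed form. Circular shaking alone produces six phases, with Chern numbers up to 3 in magnitude. When the transitions are adiabatic, the bulk bands become flat and the number of chiral edge channels is twice the number of turns of the inertial force, without fine tuning. An exact symmetry also excludes the same-side edge pairs reported for this model.

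## I. Introduction

In the quantum Hall effect, a bulk integer fixes the number of one-way channels along a boundary [1]. Periodically driven systems have one such integer for each quasienergy gap. They can therefore carry chiral edge states even when every Chern number vanishes, which defines the anomalous Floquet phase [2–4].

Shaking is one of the simplest ways to drive an optical lattice. Fast elliptical shaking of a honeycomb lattice realizes the Haldane model [5]. Yu, Tian, Wei, Chen and Zhou [6] studied a ribbon with this drive, using the first-order high-frequency Hamiltonian. They found Chern numbers ±1 and the corresponding edge states. For linear shaking they also reported two boundary branches on the same edge, and left the explanation open.

Below the bandwidth that expansion is not controlled. Numerical studies find an intricate phase diagram there [7], and a hierarchy of gaps has been derived for weak driving [8]. The closest analytic work is that of Mukherjee et al. [9], whose adiabatic-impulse method gives semi-analytic conditions for gap closings at individual momenta.

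The standard routes to the anomalous phase use other drives. One is cyclic modulation of the tunneling [2,10]. Another is fast shaking along three successive directions, with the amplitude tuned to a Bessel zero [11]. Recently, Asteria et al. [12] realized an adiabatic six-step version with two edge channels by modulating both the tunneling and the sublattice offset, and showed numerically that it tolerates disorder. Higher winding numbers can be designed with longer tunneling sequences [13].

In this paper we solve the model of Ref. [6] in the limit of strong shaking. The idea is that a strong force blocks tunneling on a bond except when it is nearly perpendicular to that bond. A rotating force thus opens the three bond types in turn, although the lattice itself is never modulated. We prove this reduction (Theorem 1), obtain the resulting phase diagram for all ellipses (Theorem 2), and count the edge channels for general trajectories (Theorem 3). The hexagonal orbits that appear in the adiabatic limit are those of Refs. [2,12]. Their emergence from single-tone shaking and the closed-form phase diagram are, to our knowledge, new.

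Section II introduces the model and its effective Floquet operator. Section III treats the infinite lattice, Sec. IV treats finite samples, and Sec. V concludes. The appendices contain the proof of Theorem 1 and the calculation of the phases.

## II. Model description and effective Floquet operator

### A. Model description

We set $\hbar=1$. An A site at $\mathbf r$ has B neighbors at $\mathbf r+d\mathbf e_j$, where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ are unit vectors at $120^\circ$. A sample $\Lambda$ is any finite or infinite set of sites. Its bonds are written $b=(x,y)$, with $x$ on A and $y$ on B. In the frame of a lattice displaced by $\mathbf R(t)$,

$$
H(t)=J\sum_b\gamma_b\big(|x\rangle\langle y|+|y\rangle\langle x|\big)+\sum_x\big(V_x-\mathbf F(t)\cdot\mathbf r_x\big)|x\rangle\langle x| . \tag{1}
$$

The inertial force is $\mathbf F=-M\ddot{\mathbf R}=F_0\,\mathbf g(\omega t)$, where $\mathbf g$ is smooth, $2\pi$-periodic and has zero mean. The period is $T=2\pi/\omega$. The factors $\gamma_b\in[\frac12,2]$ and the potential $V$ describe disorder or a trap. The sample is *clean* if $\gamma_b=1$ and $V=0$.

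We assume that $\mathbf g$ never vanishes, and that its direction turns at a nonzero rate whenever it is parallel or perpendicular to a bond. Every nondegenerate ellipse qualifies. Let $w$ be the counterclockwise winding number of $\mathbf g$ around zero.

The dimensionless parameters are

$$
z=\frac{F_0d}{\omega},\qquad \delta=\frac{J^2}{\omega F_0d},\qquad \lambda=\frac J\omega=\sqrt{z\delta}. \tag{2}
$$

Strong shaking means $z\gg1$. At fixed $\delta$ this implies $\omega\ll J\ll F_0d$.

Put $s=\omega t$ and choose a periodic $\mathbf a$ with $\mathbf a'=\mathbf g$. The substitution $\psi_x=\exp[i(z\,\mathbf a\cdot\mathbf r_x/d-V_xs/\omega)]\,\phi_x$ gives $i\partial_s\phi=h\phi$, with

$$
h(s)=\lambda\sum_b\gamma_b\big(e^{izp_b(s)}|x\rangle\langle y|+\text{h.c.}\big),\qquad
p_b(s)=\mathbf a(s)\cdot\mathbf e_j-\frac{V_y-V_x}{F_0d}\,s \tag{3}
$$

for a bond of type $j$.

A *crossing* of type $j$ is a time at which $\mathbf g\cdot\mathbf e_j=0$. Let $s_1<\dots<s_L$ be the crossings in one period, with types $j(1),\dots,j(L)$. Let $U$ be the propagator of Eq. (3) over that period, which starts at a time $s_0$ that is not a crossing.

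### B. Effective Floquet operator

Bonds of one type share no sites, so each crossing acts on independent dimers. On a dimer we write $\sigma^+=|x\rangle\langle y|$ and $\sigma_z=|x\rangle\langle x|-|y\rangle\langle y|$.

**Theorem 1.** There are constants $c,C,z_0>0$, depending only on $\mathbf g$ and $s_0$, with the following property. Let $z\ge z_0$, and let $|V_x-V_y|\le cF_0d\,z^{-1/3}$ on every bond. Then, for every $\delta>0$ and every sample,

$$
\big\|U-D_LS_L\cdots D_1S_1D_0\big\|\le C(1+\delta)^2z^{-1/6}. \tag{4}
$$

Each $D_n$ is a unitary that is diagonal in the site basis. The operator $S_n$ acts on each bond of type $j(n)$ as

$$
\exp\!\big[-i\theta_b(e^{i\beta_b}\sigma^++\text{h.c.})\big],\qquad \cos\theta_b=e^{-\pi\delta_b},\qquad 0<\theta_b<\frac\pi2, \tag{5}
$$

and as the identity on all other sites. Here $s_b$ is the zero of $p_b'$ near $s_n$, and

$$
\delta_b=\frac{\delta\gamma_b^2}{|p_b''(s_b)|},\qquad
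\beta_b=zp_b(s_b)+\varphi(\delta_b)\operatorname{sgn}p_b''(s_b),\qquad
\varphi(\delta)=\frac\pi4+\arg\Gamma(1+i\delta).
$$

In a clean sample, the entry of $D_n$ at a site depends only on its sublattice and on which of its bonds are present.

The proof is in Appendix A.

### C. Counting edge channels

Consider a clean half-plane with a periodic edge, and a quasienergy $E$ in a bulk gap. Let $W_E$ be the net number of edge branches that cross $E$. A branch counts as positive if it travels with the sample on its right. We write $W_0$ and $W_\pi$ for $ET=0$ and $ET=\pi$.

We use three standard facts.

1. $W_E$ equals the bulk winding number of the evolution. The difference $\mathcal C=W_0-W_\pi$ is the Chern number of the band between the two gaps [3,14].
2. $W_E$ is a spectral flow, so it is constant under norm-continuous deformations that keep $e^{-iET}$ outside the essential (bulk) spectrum. In particular, it survives any perturbation smaller in norm than the distance from $e^{-iET}$ to that spectrum.
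3. Let $U(\mathbf k)\in SU(2)$ depend smoothly on a parameter $u$. If a gap closes at a single point $(\mathbf k,u)$, and the derivative of $(\mathbf k,u)\mapsto U$ is invertible there, then the winding number of that gap changes by $\pm1$ [4].

Let $P_j$ exchange the two ends of every bond of type $j$ in $\Lambda$, and put $\Pi=P_{j(L)}\cdots P_{j(1)}$. The next lemma is a flow count in the spirit of Refs. [3,15].

**Lemma.**

(a) $\Pi$ fixes every site that lies only on complete hexagons.

(b) Take a cut that runs from a hexagon center deep inside $\Lambda$ to the exterior. The remaining sites carry a net number $2w$ across it, in the clockwise sense.

(c) Let $\Lambda$ be a half-plane with a periodic edge. Let $D$ be a diagonal unitary that is periodic along the edge and constant on each sublattice outside a strip. Then $\Pi D$ has $W_E=2w$ whenever $e^{-iET}$ differs from those two constants.

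*Proof.* The crossing directions divide the force plane into six sectors. If the force turns back, it repeats the last bond type, and $P_j^2=1$. The product therefore reduces to that of $|w|$ monotonic turns.

From one crossing to the next, the active bond rotates by $60^\circ$ in the same sense as the force. A site that is never blocked by a missing bond thus winds $w$ times around a hexagon and returns. This proves (a). Each complete hexagon is circled by exactly two sites, one of each sublattice.

Every exchange moves equally many sites across the cut in the two directions. The signed crossing numbers of all trajectories therefore add up to zero. The hexagonal orbits contribute their winding numbers about the starting point of the cut, which total $2w$ counterclockwise. The remaining sites contribute $2w$ clockwise, which proves (b).

For (c), fix the momentum $k\in[0,2\pi)$ along the edge, measured in the positive direction of travel. Outside a strip, $\Pi D$ is diagonal and independent of $k$. Inside the strip it is a finite matrix with one nonzero entry in each column. By (b), its determinant is a constant times $e^{-2iwk}$. Its quasienergies therefore wind around the zone $2w$ times in total. ∎

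## III. Chern and winding numbers of the infinite-size system

We now take the clean lattice and the trajectory of Ref. [6],

$$
\mathbf R(t)=\big(A_1\cos\omega t,\;A_2\cos(\omega t+\psi)\big),\qquad A_1,A_2>0,\quad \sin\psi\neq0 .
$$

Here $\mathbf F=M\omega^2\mathbf R$ and $w=-\operatorname{sgn}\sin\psi$. There are six crossings, with $s_{n+3}=s_n+\pi$. We number the bond types in the order in which they are crossed, starting at a maximum of $\mathbf a\cdot\mathbf e_1$. Define

$$
z_j=M\omega d\,\max_t|\mathbf R\cdot\mathbf e_j|,\qquad
\delta_j=\frac{J^2}{\omega^2z_j},\qquad
q_j=\tan\theta_j=\sqrt{e^{2\pi\delta_j}-1},
$$

and the Stückelberg phases

$$
\chi_j=z_j+\delta_j\ln(4z_j)-\varphi(\delta_j)-2\sum_{l\ne j}(-1)^{j+l}\delta_l\ln\Big|\tan\frac{s_j-s_l}{2}\Big| . \tag{6}
$$

Appendix B shows that, up to the error in Eq. (4) and a diagonal conjugation, $U(\mathbf k)$ equals the six-step walk

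$$
\mathcal U=R_6\cdots R_1,\qquad
R_n=\exp\!\big[-i\theta_n(e^{i\alpha_n}\sigma^++\text{h.c.})\big],\qquad
\alpha_n=\kappa_n+(-1)^{n-1}\chi_n . \tag{7}
$$

Here $\kappa_j=d\,\mathbf k\cdot\mathbf e_j$, so that $\kappa_1+\kappa_2+\kappa_3=0$. The indices of $\theta,\kappa,\chi$ are taken modulo 3.

With $\chi=\chi_1+\chi_2+\chi_3$, put

$$
\xi_j=\frac{q_j\cos\chi_j}{q_1q_2q_3\cos\chi},\qquad
\zeta_j=\frac{q_j\sin\chi_j}{q_1q_2q_3\sin\chi},\qquad
Z=\begin{pmatrix}1&\zeta_3&\zeta_2\\ \zeta_3&1&\zeta_1\\ \zeta_2&\zeta_1&1\end{pmatrix}. \tag{8}
$$

Let $\boldsymbol\nu$ run over the four vectors with entries $\pm1$ and $\nu_1\nu_2\nu_3=1$.

**Theorem 2.** Fix the shape of the ellipse, $\delta>0$ and a margin $\mu>0$. For all sufficiently large $z$, the exact Floquet operator has the following properties.

(a) If $|\cos\chi|\ge\mu$ and $|1-\boldsymbol\nu\cdot\boldsymbol\xi|\ge\mu$ for all $\boldsymbol\nu$, then the 0 gap is open and

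$$
W_0=w\,\big(2-\#\{\boldsymbol\nu:\ \boldsymbol\nu\cdot\boldsymbol\xi>1\}\big). \tag{9}
$$

(b) If $|\sin\chi|\ge\mu$ and the least eigenvalue of $Z$ has modulus at least $\mu$, then the $\pi$ gap is open and

$$
W_\pi=\begin{cases}2w,& Z\text{ positive definite},\\ 0,&\text{otherwise}.\end{cases} \tag{10}
$$

In each case the gap is at least a fixed fraction of $\omega$, independent of $z$.

*Proof.* By reflection we may take $w=1$. Steps 1–4 treat the walk (7) with arbitrary $q_j>0$ and $\chi_j$. Step 5 returns to $U$.

**Step 1: gap closings.** Write

$$
Q_n=R_{n+2}R_{n+1}R_n=\begin{pmatrix}\mathcal A_n&\mathcal B_n\\-\bar{\mathcal B}_n&\bar{\mathcal A}_n\end{pmatrix}.
$$

With $c_\theta=\prod_j\cos\theta_j$, multiplication gives

$$
\begin{aligned}
\mathcal A_n&=c_\theta\Big[1-\sum_{n\le l<m\le n+2}q_lq_m e^{i(\alpha_m-\alpha_l)}\Big],\\
\mathcal B_n&=-ic_\theta\Big[\sum_{m=n}^{n+2}q_me^{i\alpha_m}-q_1q_2q_3\,e^{i(\alpha_n-\alpha_{n+1}+\alpha_{n+2})}\Big].
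\end{aligned} \tag{11}
$$

For every $n$, $\mathcal U$ is conjugate to $Q_{n+3}Q_n$. A gap closes where $\mathcal U=\pm1$. This requires $Q_{n+3}=\pm Q_n^{-1}$, and hence $\mathcal B_{n+3}\pm\mathcal B_n=0$ for all $n$. The shift $n\to n+3$ reverses the signs of all $\chi_j$.

For the 0 gap, with $\cos\chi\ne0$, the condition becomes

$$
\mathcal E_n:=\sum_j\xi_je^{i\kappa_j}-e^{-2i\kappa_{n+1}}=0\qquad\text{for all }n. \tag{12}
$$

The three numbers $e^{2i\kappa_j}$ must therefore be equal. It follows that $e^{i\kappa_j}=\nu_je^{i\kappa_*}$ with $e^{3i\kappa_*}=1$, which is one point of the Brillouin zone for each $\boldsymbol\nu$. At that point Eq. (12) reads $\boldsymbol\nu\cdot\boldsymbol\xi=1$.

For the $\pi$ gap, with $\sin\chi\neq0$, the condition becomes

$$
\zeta_ne^{i\kappa_n}-\zeta_{n+1}e^{i\kappa_{n+1}}+\zeta_{n+2}e^{i\kappa_{n+2}}=e^{-2i\kappa_{n+1}} .
$$

Adding the equations for $n$ and $n+1$ gives $\zeta_n=\cos(\kappa_{n+1}-\kappa_{n+2})$. Then $Z$ is the Gram matrix of three unit vectors in a plane, so its least eigenvalue is zero.

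**Step 2: the $\pi$ gap.** Replace $q_j$ by $uq_j$ at fixed $\chi_j$. This divides $\boldsymbol\xi$ and $\boldsymbol\zeta$ by $u^2$.

At $u=0$ the walk is the identity, so $W_\pi=0$. At $u=\infty$ every step is a full exchange, and $\mathcal U=-e^{-2i\chi\sigma_z}$. The Lemma then gives $W_\pi=2$ if $\sin\chi\ne0$, and $W_0=2$ if $\cos\chi\neq0$.

The least eigenvalue of $Z$ is nondecreasing in $u$. If it is positive at $u=1$, the $\pi$ gap stays open up to $u=\infty$. If it is negative, the gap stays open down to $u=0$. This proves Eq. (10) for the walk.

**Step 3: each closing of the 0 gap changes $W_0$ by one.** Both sides of Eq. (9) are locally constant. We may therefore perturb the $\chi_j$ so that $\cos\chi_j\ne0$ and the four numbers $\boldsymbol\nu\cdot\boldsymbol\xi$ are distinct and nonzero.

Let $N_*$ of these numbers be positive. Their sum is zero, so $N_*\in\{1,2,3\}$. As $u$ decreases from $\infty$, the gap can close only at the $N_*$ values $u^2=\boldsymbol\nu\cdot\boldsymbol\xi$, and each time at only one momentum.

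At such a closing, suppose that $d\mathcal U$ vanishes on a tangent vector $(d\mathbf k,du)$. Since $\mathcal U=1$ there, the derivative of each conjugate $Q_{n+3}Q_n$ also vanishes. So does the derivative of

$$
Q_{n+3}-Q_n^{-1}=(Q_{n+3}Q_n-1)\,Q_n^{-1}.
$$

Hence $d\mathcal E_n=0$ for all $n$. Taking differences gives $d\kappa_1=d\kappa_2=d\kappa_3$, so $d\mathbf k=0$. Moreover $\partial_u\mathcal E_n=-2e^{-2i\kappa_{n+1}}/u\ne0$, so $du=0$.

The derivative is thus invertible. By fact 3, $W_0$ changes by at most one at each of the $N_*$ values.

**Step 4: the 0 gap at small $u$.** Here $W_\pi=0$, so $W_0=\mathcal C$. Equation (11) gives

$$
\mathcal U_{12}=-2iuf(\mathbf k)+O(u^3),\qquad f=\sum_jf_je^{i\kappa_j},\qquad f_j=q_j\cos\chi_j ,
$$

and the expansion also holds for the $\mathbf k$ derivatives. The $f_j$ are proportional to the $\xi_j$.

If the $|\xi_j|$ violate the triangle inequality, then $N_*=2$. In this case $f$ has no zero, the Bloch vector misses the poles, and $\mathcal C=0$.

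Otherwise $N_*=1$ for $\xi_1\xi_2\xi_3>0$, and $N_*=3$ for $\xi_1\xi_2\xi_3<0$. Now $f$ has two simple zeros. At each of them,

$$
f_1f_2\sin(\kappa_2-\kappa_1)=f_2f_3\sin(\kappa_3-\kappa_2)=f_3f_1\sin(\kappa_1-\kappa_3)=:\Delta .
$$

The Jacobian of $e^{-i\kappa_2}f$ with respect to $(\kappa_1-\kappa_2,\kappa_3-\kappa_2)$ is $-\Delta$.

At these zeros $\mathcal B_4=-\mathcal B_1+O(u^3)$, so $\mathcal B_4\bar{\mathcal B}_1$ is real up to $O(u^4)$. Using $\mathcal U_{11}=\mathcal A_4\mathcal A_1-\mathcal B_4\bar{\mathcal B}_1$ and $T_j=\tan\chi_j$, we find the Dirac mass

$$
\begin{aligned}
\operatorname{Im}\mathcal U_{11}&=-2u^2\Delta\,(1-T_1T_2-T_2T_3-T_3T_1)+O(u^4)\\
&=-\frac{2u^2\Delta\cos\chi}{\cos\chi_1\cos\chi_2\cos\chi_3}+O(u^4).
\end{aligned}
$$

Up to orientation, the Chern number is half the sum over the two zeros of the sign of the Jacobian times the sign of the mass. Hence $\mathcal C=c_0\operatorname{sgn}(\xi_1\xi_2\xi_3)$, where $c_0=\pm1$ does not depend on the parameters.

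For $N_*=1$, Step 3 shows that the small-$u$ value differs from 2 by at most one. This forces $c_0=1$.

In all three cases, the small-$u$ value is therefore $2-N_*$. It is reached from 2 in $N_*$ changes of size at most one, so every change equals $-1$. This proves Eq. (9) for the walk.

**Step 5: the exact Floquet operator.** Each hypothesis of the theorem defines a compact set of phases $(\chi_1,\chi_2,\chi_3)$ modulo $2\pi$. By Step 1, the relevant gap of $\mathcal U$ has a positive lower bound on that set. For large $z$ this bound exceeds the error in Eq. (4), so $U$ has the same gap open.

On a half-plane, the product in Eq. (4) is a conjugate of the truncated walk, apart from the small error of Appendix B and extra phases at sites with a missing bond. Those phases can be turned off continuously without changing the bulk. By fact 2, $U$ and $\mathcal U$ have the same winding numbers. ∎

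For circular shaking we normalize $|\mathbf g|=1$. The three bond types are then equivalent, and

$$
q^2=e^{2\pi\delta}-1,\qquad \chi_1=z+\delta\ln\frac{4z}{9}-\frac\pi4-\arg\Gamma(1+i\delta).
$$

Put $y=\cos2\chi_1$, $X=q^2(2y-1)$ and $Y=q^2(2y+1)$. Then $\xi_j=1/X$ and $\zeta_j=1/Y$, and Theorem 2 becomes

$$
\frac{W_0}{w}=\begin{cases}-1,&-1<X<0,\\ +1,&0<X<3,\\ 2,&X<-1\text{ or }X>3,\end{cases}
\qquad
\frac{W_\pi}{w}=\begin{cases}0,&-2<Y<1,\\ 2,&Y<-2\text{ or }Y>1.\end{cases} \tag{13}
$$

As $z$ increases at fixed $\delta$, $y$ repeatedly sweeps through $[-1,1]$. All six combinations in Eq. (13) occur:

| $(W_0,W_\pi)/w$ | $\mathcal C/w$ | Example $(q^2,y)$ |
|---|---|---|
| $(1,0)$ | $1$ | $(0.1,\ 0.9)$ |
| $(-1,0)$ | $-1$ | $(0.1,\ 0)$ |
| $(2,0)$ | $2$ | $(1,\ -0.4)$ |
| $(-1,2)$ | $-3$ | $(1,\ 0.4)$ |
| $(1,2)$ | $-1$ | $(1,\ 0.9)$ |
| $(2,2)$ | $0$ | $(2,\ 0)$ |

The first two rows are Haldane phases of the kind found in Ref. [6]. The last row is the anomalous phase.

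The anomalous phase has a sharp threshold. For $q^2\le1$ it would require $X<-1$ and $Y>1$, which is impossible because $Y-X=2q^2$. For $q^2>1$ it occurs at $y=0$. It therefore appears exactly when the Landau–Zener transfer probability exceeds $1/2$, that is, for $\delta>\ln2/(2\pi)$.

## IV. Chiral edge states of the finite-size system

We return to general trajectories and samples, and take $\delta$ large. Define the *edge layer* as the sites within $L+3$ bonds of a missing site.

**Theorem 3.** Assume the hypotheses of Theorem 1, and put

$$
\epsilon=C'\big[(1+\delta)^2z^{-1/6}+e^{-c'\delta}\big],
$$

where $C',c'>0$ depend only on $\mathbf g$ and $s_0$.

(a) For every sample there is a diagonal unitary $D$ with $\|U-\Pi D\|\le\epsilon$. An atom placed on site $x$ is found at $\Pi^nx$ after $n$ periods with probability at least $1-n^2\epsilon^2$.

(b) For a clean half-plane with a periodic edge, the bulk spectrum lies within $\epsilon$ of two points of the unit circle. If $e^{-iET}$ is at distance $\rho>\epsilon$ from these points, then

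$$
W_E=2w. \tag{14}
$$

Every edge state at that quasienergy has weight at most $(\epsilon/\rho)^2$ outside the edge layer.

*Proof.* In Eq. (5), $\delta_b$ is at least a fixed multiple of $\delta$, and $\frac\pi2-\theta_b\le\frac\pi2e^{-\pi\delta_b}$. Setting all $\theta_b=\pi/2$ therefore changes the product in Eq. (4) by at most a constant times $e^{-c'\delta}$. The new product has the form $\Pi D$.

The Floquet operator of Eq. (1) differs from $U$ only by diagonal unitaries on either side, so it obeys the same estimate. Its $n$th power is within $n\epsilon$ of $\Pi^n$ times a diagonal unitary. This proves (a).

In the clean case, the last statement of Theorem 1 shows that $D$ is constant on each sublattice outside the edge layer. These two constants form the bulk spectrum of $\Pi D$. Part (c) of the Lemma and fact 2 give Eq. (14).

Let $\mathcal P$ project outside the edge layer. It commutes with $\Pi D$. A normalized eigenvector $\phi$ of $U$ at fixed edge momentum then satisfies

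$$
\rho\|\mathcal P\phi\|\le\|\mathcal P(\Pi D-e^{-iET})\phi\|=\|\mathcal P(\Pi D-U)\phi\|\le\epsilon .
$$

This is the stated bound on the weight. ∎

Choosing $\delta=(\ln z)/(6c')$ gives $\epsilon=O(z^{-1/6}\ln^2z)$. The bulk bands then become flat, and the gaps fill almost the whole quasienergy zone. No parameter has to be tuned to a special value.

Any ellipse gives two edge channels. For $w\ge1$, the two-tone force $g_x+ig_y=e^{iws}(1+\frac14e^{is})$ gives $2w$ channels, and its mirror image gives $-2w$.

By part (b) of the Lemma, the same chiral transport occurs in flakes of any shape. It persists with tunneling disorder of order $J$, and with potential differences between neighbors up to $cJz^{1/6}/\sqrt\delta$, which can greatly exceed the bandwidth. For disordered samples this is a statement about $n\ll1/\epsilon$ periods. We make no claim about their spectrum.

We finally turn to the same-side branches of Ref. [6]. The following consequence of sublattice and inversion symmetry is exact for every amplitude, frequency and trajectory, including linear shaking.

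**Proposition.** Consider a clean ribbon with an inversion center, such as an armchair or zigzag ribbon. Every Floquet state with momentum $k$, quasienergy $E$ and density $n(\mathbf r)$ has a partner with momentum $k$, quasienergy $-E$ and density $n(-\mathbf r)$.

*Proof.* Let $\Theta$ be the product of inversion, complex conjugation and a sign change on one sublattice. Equation (3) gives $\Theta h(s)\Theta^{-1}=-h(s)$. Since $\Theta$ is antiunitary, it commutes with $U$ and sends the eigenvalue $e^{-iET}$ to $e^{iET}$. Inversion and conjugation each reverse $k$, so $\Theta$ preserves it. ∎

The combined density of a pair at $\pm E$, or of a degenerate pair at $E=0$, is therefore inversion symmetric. The two states cannot both lie on the same edge. The same-side pair reported in Ref. [6] is thus not a property of the model (1) on such a ribbon.

## V. Conclusion

Strong shaking reduces the honeycomb lattice to a sequence of Landau–Zener transitions on isolated bonds. For every nondegenerate ellipse, Eqs. (9) and (10) give the chiral edge count of both gaps in terms of three transfer probabilities and three phases. In the adiabatic limit, the count is twice the winding number of the inertial force. Single-tone shaking of an otherwise static lattice therefore suffices for an anomalous Floquet phase with flat bands and tightly localized edge states.

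The results concern the noninteracting nearest-neighbor model and are asymptotic in $z$. We have not optimized the error exponent or the constants, and the bounds do not cover the amplitude $z\sim1$ used in Ref. [6]. An experiment would need $F_0d$ to stay below the gap to higher bands. It would also need displacements of many lattice spacings, or an equivalent rotating potential gradient.

## Appendix A: Proof of Theorem 1

Below, $c$ and $C$ denote constants that depend only on $\mathbf g$ and $s_0$. Put $\eta=\lambda/z$ and $\ell=z^{-1/3}$, so that $\lambda\eta=\delta$ and $\eta/\ell=\sqrt\delta\,z^{-1/6}$.

An operator that connects sites at most two bonds apart has norm at most $C$ times its largest matrix element. This makes every estimate independent of $\Lambda$.

If $h_1,h_2$ generate $U_1,U_2$ on an interval, Duhamel's formula gives

$$
\|U_1-U_2\|\le\int\|h_1-h_2\| . \tag{A1}
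$$

Integrating that formula by parts gives

$$
\|U_1-U_2\|\le\sup_s\Big\|\int^s(h_1-h_2)\Big\|\,\Big(1+\int\|h_1\|+\int\|h_2\|\Big), \tag{A2}
$$

where $\int^s$ starts at the left end of the interval.

We split the period into the windows $|s-s_n|\le\ell$ and the intervals between them. Let $\varrho(s)$ be the distance to the nearest crossing. The zeros of $\mathbf g\cdot\mathbf e_j$ are simple. If the constant in the hypothesis on $V$ is small enough, it follows that $|s_b-s_n|\le\ell/2$, and that $|p_b'|\ge c\varrho$ outside the windows.

### 1. Elimination of nonresonant bonds

We use a time-dependent Schrieffer–Wolff transformation [16]. For a set $\mathcal N$ of bonds, let $h_{\mathcal N}$ be their part of $h$, and define

$$
G=\lambda\sum_{b\in\mathcal N}\gamma_b\Big(\frac{e^{izp_b}}{izp_b'}|x\rangle\langle y|+\text{h.c.}\Big).
$$

Then $G'=h_{\mathcal N}+r$. If $|p_b'|\ge m$ on $\mathcal N$, we have $\|G\|\le C\eta/m$ and $\|r\|\le C\eta/m^2$. The substitution $\phi=e^{-iG}\tilde\phi$ gives the exact generator

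$$
\tilde h=e^{iG}he^{-iG}-\int_0^1e^{iuG}(h_{\mathcal N}+r)e^{-iuG}\,du . \tag{A3}
$$

### 2. Between the windows

Take $\mathcal N$ to be all bonds. Taylor's formula in Eq. (A3) gives

$$
\tilde h=\tfrac i2[G,h]+O\big((1+\delta)\eta/\varrho^2\big).
$$

By Eq. (A1), dropping the remainder and the factors $e^{\mp iG}$ at the ends costs $C(1+\delta)\eta/\ell$.

The diagonal part of $\frac i2[G,h]$ is

$$
h_{\rm d}=\delta\sum_b\frac{\gamma_b^2}{p_b'}\big(|x\rangle\langle x|-|y\rangle\langle y|\big). \tag{A4}
$$

Each off-diagonal element comes from two bonds $b,\tilde b$ of different types that share a site. It has the form

$$
\pm\frac{\delta\gamma_b\gamma_{\tilde b}}2\Big(\frac1{p_b'}+\frac1{p_{\tilde b}'}\Big)e^{\pm iz(p_b-p_{\tilde b})}. \tag{A5}
$$

We bound its integral over any subinterval. The function $\mathbf g\cdot(\mathbf e_j-\mathbf e_l)$ vanishes only when $\mathbf g$ is parallel to a bond, which never happens at a crossing. Within a small fixed distance of the crossings, we therefore have $|p_b'-p_{\tilde b}'|\ge c$. Integration by parts bounds this contribution by $C\delta/(z\ell)$.

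Elsewhere, the amplitude in Eq. (A5) and its derivative are $O(\delta)$, and our assumption on $\mathbf g$ gives

$$
|p_b'-p_{\tilde b}'|+|p_b''-p_{\tilde b}''|\ge c .
$$

Van der Corput's lemma [17] bounds this contribution by $C\delta z^{-1/2}$.

Since $\int\|[G,h]\|\le C\delta\ln z$, Eq. (A2) shows that dropping all terms (A5) costs $C\delta z^{-1/2}(1+\delta\ln z)$. What remains is the diagonal evolution generated by Eq. (A4).

### 3. Inside a window

Take $\mathcal N$ to be the bonds of the two types other than $j(n)$. On these bonds $|p_b'|\ge c$, so Eq. (A3) gives

$$
\tilde h=h-h_{\mathcal N}+O(\delta+\eta).
$$

At a cost $C(\eta+\delta\ell)$, the evolution is therefore that of independent dimers of type $j(n)$.

On one dimer, put $\varsigma=\operatorname{sgn}p_b''(s_b)$ and define an increasing variable $\tau$ by

$$
z\,[p_b(s)-p_b(s_b)]=\varsigma\tau^2/2 .
$$

Then $d\tau/ds=\sqrt{z|p_b''(s_b)|}\,[1+O(\ell)]$. The window becomes $[-\tau_-,\tau_+]$, with $cz^{1/6}\le\tau_\pm\le Cz^{1/6}$.

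Dropping the $O(\ell)$ correction costs $C\sqrt\delta\,\ell z^{1/6}=C\sqrt\delta\,z^{-1/6}$. After a diagonal conjugation that removes the constant phase $e^{izp_b(s_b)}$, we are left with the Landau–Zener equation [18]

$$
i\partial_\tau\phi=\sqrt{\delta_b}\,\big(e^{i\varsigma\tau^2/2}\sigma^++\text{h.c.}\big)\phi . \tag{A6}
$$

We apply the transformation (A3) to Eq. (A6) outside the window. There $G=O(\sqrt\delta/|\tau|)$, and the new generator is

$$
\varsigma\delta_b\sigma_z/\tau+O\big((1+\delta)\sqrt\delta/\tau^2\big).
$$

Up to an error $C(1+\delta)\sqrt\delta\,z^{-1/6}$, the propagator across the window is therefore

$$
e^{-i\varsigma\delta_b\sigma_z\ln\tau_+}\;S\;e^{i\varsigma\delta_b\sigma_z\ln\tau_-}, \tag{A7}
$$

where $S$ is the scattering matrix of Eq. (A6) on the whole line.

To find $S$, take $\varsigma=1$. The upper component obeys $\phi_x''-i\tau\phi_x'+\delta_b\phi_x=0$. The solution with $\phi_y\to0$ as $\tau\to-\infty$ is

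$$
\phi_x=e^{-\pi\delta_b/4}\,e^{i\tau^2/4}\,\mathsf D_{-i\delta_b}(-e^{i\pi/4}\tau),
$$

where $\mathsf D$ is the parabolic cylinder function. Its standard asymptotics [19] give $\phi_x\sim|\tau|^{-i\delta_b}$ as $\tau\to-\infty$. As $\tau\to+\infty$, they give

$$
\phi_x\sim e^{-\pi\delta_b}\tau^{-i\delta_b},\qquad
\phi_y\sim-i\,\frac{\sqrt{2\pi\delta_b}\;e^{-\pi\delta_b/2}\,e^{-i\pi/4}}{\Gamma(1+i\delta_b)}\,\tau^{i\delta_b}.
$$

Thus $S_{11}=\cos\theta_b$ and $S_{21}=-i\sin\theta_b\,e^{-i\varphi(\delta_b)}$. These entries determine $S\in SU(2)$. The case $\varsigma=-1$ follows by exchanging the two sites. Restoring the constant phase gives Eq. (5).

The operators $D_n$ collect the evolution generated by Eq. (A4) and the diagonal factors in Eq. (A7). They have the stated local form. Each of the finitely many errors above is at most $C(1+\delta)^2z^{-1/6}$, which proves Eq. (4). ∎

## Appendix B: Floquet operator for elliptical shaking

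At successive crossings, the normal to $\mathbf g$ advances by $60^\circ$ through the six vectors $\pm\mathbf e_j$, whose signs alternate. Maxima and minima of the phases therefore alternate too, and $\varsigma_n=(-1)^n$. Choosing $\mathbf a$ with zero mean, we have

$$
zp_j(s)=-\varsigma_jz_j\cos(s-s_j).
$$

In the infinite lattice, Eq. (A4) becomes $h_{\rm d}=\Psi'(s)\,\sigma_z$, with

$$
\Psi(s)=\sum_{j=1}^3\varsigma_j\delta_j\ln\Big|\tan\frac{s-s_j}2\Big|,\qquad \Psi(s+\pi)=-\Psi(s).
$$

The ends of window $n$ are at $\tau_\pm=2\sqrt{z_n}\sin(\ell/2)$. For $j=1,2,3$,

$$
\Psi(s_j\pm\ell)-\varsigma_j\delta_j\ln\tau_\pm=\Omega_j+O(\delta\ell),
$$

where

$$
\Omega_j=-\varsigma_j\delta_j\ln(2\sqrt{z_j})+\sum_{l\ne j}\varsigma_l\delta_l\ln\Big|\tan\frac{s_j-s_l}2\Big| .
$$

At the other three crossings, $\Omega_{j+3}=-\Omega_j$.

The evolution between windows is $e^{-i[\Psi(s')-\Psi(s)]\sigma_z}$ from $s$ to $s'$. Combining it with Eq. (A7) gives, up to $O(\delta\ell)$, the ordered product of the matrices $e^{i\Omega_n\sigma_z}S_ne^{-i\Omega_n\sigma_z}$, conjugated by $e^{-i\Psi(s_0)\sigma_z}$.

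In Bloch form, the coefficient of $\sigma^+$ in step $n$ therefore has the phase

$$
\kappa_n-\varsigma_nz_n+\varsigma_n\varphi(\delta_n)+2\Omega_n=\kappa_n+(-1)^{n-1}\chi_n ,
$$

with $\chi_n$ given by Eq. (6). This is Eq. (7).
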